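\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\hat{\mathbb{E}}}
\newcommand{\QV}{\langle B\rangle}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A Short Proof of It\^{o}'s Formula for $G$-Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
\textbf{Abstract. }Li and Peng proved It\^{o}'s formula under $G$-expectation
for every $C^{1,2}$-function and for coefficients which are only locally
integrable and need not be quasi-continuous. We give a short proof of their
theorem. When the $G$-Brownian motion is replaced by its exponential moving
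average, the ordinary chain rule and an integration by parts give an exact
identity, whose limit is It\^{o}'s formula. No version of that formula,
classical or sublinear, is assumed.
\end{quotation}

\section{Introduction}

Peng's $G$-Brownian motion $B$ is a model of Brownian motion with uncertain
volatility \cite{Peng07,PengBook}. Its expectation $\E$ is the supremum of a
family of linear expectations $E_{P}$, and its quadratic variation $\QV$ is in
general random. The basic rule of its calculus is
\begin{equation}
\varphi(B_{t})=\varphi(0)+\int_{0}^{t}\varphi'(B_{s})\,dB_{s}
+\frac12\int_{0}^{t}\varphi''(B_{s})\,d\QV_{s}. \label{basic}
\end{equation}
Peng, and then Gao \cite{Gao}, proved formulas of this type under growth
conditions on $\varphi$. Li and Peng \cite[Theorem 5.4]{LP} obtained the
general result, for an arbitrary $\varphi\in C^{1,2}$ and an It\^{o} process
$X$ with locally integrable coefficients.

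Their proof starts from a Taylor expansion, controlled by sixth moments, for
step coefficients. The formula is then extended in turn to bounded
coefficients, to integrable coefficients, to time-dependent functions and, by
stopping, to the general case. Dominated convergence fails for $\E$, so uniform
integrability estimates are needed along the way. A shorter route is to work
under each $P$, in the spirit of Denis and Martini \cite{DM}. Soner, Touzi and
Zhang \cite[Proposition 3.3]{STZ} showed that Peng's integral is then the
classical one, so that the classical It\^{o} formula can be quoted. This leaves
the work to the proof of that formula, which usually goes through Taylor's
theorem and sums of squared increments \cite{Ito,Follmer}, or through the
stochastic product rule and polynomial approximation \cite[Chapter IV]{RY}.

In this paper we also work under each $P$, but we obtain the formula from
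first-order calculus. Let $W$ solve $\dot W=\lambda(B-W)$, $W_{0}=0$, and put
$R=B-W$. Since $W$ is of class $C^{1}$, an integration by parts gives
\begin{equation}
\varphi(W_{t})+\varphi'(W_{t})R_{t}=\varphi(0)+\int_{0}^{t}\varphi'(W_{s})\,dB_{s}
+\int_{0}^{t}\varphi''(W_{s})\,\lambda R_{s}^{2}\,ds \label{idea}
\end{equation}
for every $\varphi\in C^{2}$. As $\lambda\to\infty$, $R$ tends to $0$
uniformly. The case $\varphi(x)=x^{2}$ shows that the positive measures
$\lambda R_{s}^{2}\,ds$ tend to $\frac12 d\QV_{s}$, and then (\ref{idea}) turns
into (\ref{basic}). The same computation works for step integrands, and one
approximation gives the whole theorem. We need no Taylor remainder, no moment
beyond the second, no stochastic product rule and no cut-off of $\varphi$. The
drift is never approximated, and the quadratic variation of $X$ never appears.
Stopping times serve only to identify our integrals with those of \cite{LP}.

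Smoothing the integrator is an idea of Wong and Zakai \cite{WZ}. The closest
work we know is that of {\L}ochowski \cite{Loch17} (see also \cite{Loch12}),
who derives change-of-variable formulas for a real path from finite-variation
approximations and integration by parts, in connection with truncated
variation. The mechanism behind (\ref{idea}) is the same. What keeps it short
here is that the approximation is given by an explicit linear formula and is
applied to $B$ rather than to $X$, so that one scalar limit serves for all
coefficients and all dimensions of $X$. The reduction to step integrands goes
back to It\^{o} \cite{Ito}, and the arguments of Section 3 are classical (see
\cite{GS}).

Section 2 fixes the setting. Sections 3 and 4 construct the integrals which
occur in the theorem, starting from Doob's inequality; one verification is
placed in the appendix. Section 5 proves the formula. From \cite{LP} we take
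only definitions.

\section{Basic settings}

Fix $T>0$. Let $\Omega$ be the space of real continuous paths starting at $0$,
$B$ the canonical process, $\E$ the $G$-expectation and
$\bar\sigma^{2}=\E[B_{1}^{2}]$. As in \cite{LP}, $B$ is one-dimensional and $G$
may be degenerate. We use three standard facts, which \cite{LP} also takes as
known.

\begin{itemize}
\item[(G1)] There is a family $\mathcal{P}$ of Borel probability measures on
$\Omega$ such that $\E[\xi]=\sup_{P\in\mathcal{P}}E_{P}[\xi]$ for
$\xi\in L_{G}^{1}(\Omega)$; see \cite{DHP}. The right side defines $\E$ for
other Borel functions.

\item[(G2)] Let $s\leq t$, and let $\xi\geq0$ be a bounded Lipschitz function
of finitely many $B_{u}$, $u\leq s$. By independence of the increments
\cite{Peng07}, $\E[\xi Z]=0$ for $Z=\pm(B_{t}-B_{s})$ and for
$Z=(B_{t}-B_{s})^{2}-\bar\sigma^{2}(t-s)$.

\item[(G3)] The quadratic variation
$\QV_{t}:=B_{t}^{2}-2\int_{0}^{t}B_{s}\,dB_{s}$ satisfies, quasi-surely,
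$0\leq\QV_{t}-\QV_{s}\leq\bar\sigma^{2}(t-s)$ for $s\leq t$; see
\cite[Chapter 3]{PengBook}.
\end{itemize}

Here a Borel set is \emph{polar} if it is null for every $P\in\mathcal{P}$, and
\emph{quasi-surely} (q.s.) means outside a polar set. Objects which agree q.s.\
are identified. Accordingly, $\mathcal{F}_{t}$ is generated by
$(B_{s})_{s\leq t}$ and the polar sets. A stopping time is a map
$\tau:\Omega\to[0,T]$ with $\{\tau\leq t\}\in\mathcal{F}_{t}$ for all $t$.

For $P\in\mathcal{P}$, (G1) and (G2) give $E_{P}[\xi Z]\leq0$. These $\xi$ are
dense in the positive cone of $L^{2}(\mathcal{F}_{s},P)$, so
\begin{equation}
E_{P}[B_{t}-B_{s}\mid\mathcal{F}_{s}]=0,\qquad
E_{P}[(B_{t}-B_{s})^{2}\mid\mathcal{F}_{s}]\leq\bar\sigma^{2}(t-s). \label{mart}
\end{equation}

A \emph{step process} is a process
$H=\sum_{j<N}\xi_{j}\one_{[t_{j},t_{j+1})}$, where $0=t_{0}<\dots<t_{N}=T$ and
$\xi_{j}$ is $\mathcal{F}_{t_{j}}$-measurable. Its integral is
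\[
I_{t}(H)=\sum_{j<N}\xi_{j}(B_{t\wedge t_{j+1}}-B_{t\wedge t_{j}}).
\]
We write $|H|_{2}$ and $|H|_{\infty}$ for the $L^{2}$ and supremum norms of a
path on $[0,T]$, and $\|H\|_{p}=\E[\int_{0}^{T}|H_{t}|^{p}dt]^{1/p}$.

\begin{definition}[\cite{LP}]
For $p\geq1$, $M_{\ast}^{p}(0,T)$ is the completion of the bounded step
processes under $\|\cdot\|_{p}$; its elements are represented by progressively
measurable processes. A progressively measurable $H$ belongs to
$M_{\omega}^{p}(0,T)$ if $\int_{0}^{T}|H_{t}|^{p}dt<\infty$ q.s.\ and there are
stopping times $\sigma_{m}\uparrow T$ q.s.\ with
$H\one_{[0,\sigma_{m}]}\in M_{\ast}^{p}(0,T)$. We call $(\sigma_{m})$ a
localizing sequence.
\end{definition}

The space $M_{\ast}^{2}(0,T)$ contains the integrands of \cite{Peng07}, in
particular $B$. Integrals in $dt$ and $d\QV_{t}$ are taken path by path. By
(G3) they are continuous from $\|\cdot\|_{1}$ to the norm $\E[|\cdot|]$, so they
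agree with the integrals defined by completion and localization.

\section{It\^{o}'s integral under a fixed probability}

Fix $P\in\mathcal{P}$. If $H$ is a bounded step process, then $I(H)$ is a
continuous martingale, and (\ref{mart}) and Doob's inequality give
\begin{equation}
E_{P}\big[|I(H)|_{\infty}^{2}\big]\leq4\bar\sigma^{2}E_{P}\big[|H|_{2}^{2}\big]. \label{doob}
\end{equation}
Let $\Lambda_{P}$ be the space of measurable processes $H$ such that
$|H^{k}-H|_{2}\to0$ in probability for some step processes $H^{k}$.

\begin{lemma}
\label{cont}$I$ extends to a linear map from $\Lambda_{P}$ to continuous
processes, defined $P$-a.s., such that $|H^{k}-H|_{2}\to0$ in probability
implies $|I(H^{k})-I(H)|_{\infty}\to0$ in probability, for all
$H^{k},H\in\Lambda_{P}$.
\end{lemma}

\begin{proof}
Given a step process $H$ and $\delta>0$, replace $\xi_{j}$ by $0$ whenever
$\sum_{i\leq j}\xi_{i}^{2}(t_{i+1}-t_{i})>\delta$. The result is a bounded step
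process $H'$ with $|H'|_{2}^{2}\leq\delta$, and $H'=H$ on
$\{|H|_{2}^{2}\leq\delta\}$. By (\ref{doob}),
\[
P(|I(H)|_{\infty}>\varepsilon)\leq4\bar\sigma^{2}\delta/\varepsilon^{2}
+P(|H|_{2}^{2}>\delta).
\]
So the linear map $I$ is uniformly continuous for convergence in probability.
It extends to $\Lambda_{P}$ because the space of $C[0,T]$-valued random
variables is complete for this convergence.
\end{proof}

Clearly $M_{\ast}^{2}(0,T)\subset\Lambda_{P}$, and (\ref{doob}) holds on
$M_{\ast}^{2}(0,T)$ by Fatou's lemma.

\begin{lemma}
\label{rules}Let $H\in\Lambda_{P}$.
\begin{itemize}
\item[(a)] If $g$ is continuous and adapted, then $gH\in\Lambda_{P}$.

\item[(b)] If $\tau$ is a stopping time, then $\one_{[0,\tau)}H\in\Lambda_{P}$
and $I(\one_{[0,\tau)}H)=I_{\cdot\wedge\tau}(H)$. In particular
$I_{T}(\one_{[r,t)}H)=I_{t}(H)-I_{r}(H)$.

\item[(c)] If $g$ is adapted and absolutely continuous on $[r,t]$, then
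$\one_{[r,t)}g\in\Lambda_{P}$ and
$I_{T}(\one_{[r,t)}g)=[gB]_{r}^{t}-\int_{r}^{t}B\,dg$.
\end{itemize}
\end{lemma}

\begin{proof}
Take step processes $H^{k}\to H$. Let $g$ be as in (a), or $g=\one_{[0,\tau)}$,
and let $g^{k}$ be $g$ frozen at the left endpoints of the grid of mesh $T/k$.
On each path $g^{k}\to g$ boundedly and almost everywhere. Hence
\[
|g^{k}H^{k}-gH|_{2}\leq|g|_{\infty}|H^{k}-H|_{2}+|(g^{k}-g)H|_{2}\to0
\]
in probability, and $gH\in\Lambda_{P}$. In case (b),
$g^{k}=\one_{[0,\tau_{k})}$, where $\tau_{k}$ is the first grid point
$\geq\tau$. Thus $I(g^{k}H^{k})=I_{\cdot\wedge\tau_{k}}(H^{k})$, and we let
$k\to\infty$.

In (c), the left-endpoint approximations of $g$ on $[r,t)$ converge uniformly.
Their integrals tend in probability to $I_{T}(\one_{[r,t)}g)$ and, by summation
by parts, pathwise to $[gB]_{r}^{t}-\int_{r}^{t}B\,dg$.
\end{proof}

\section{It\^{o}'s integral for locally integrable processes}

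For $H\in M_{\ast}^{2}(0,T)$, the integral $\int_{0}^{t}H\,dB$ of \cite{LP} is
the limit of $I_{t}(H^{k})$ in the norm $\E[|\cdot|^{2}]^{1/2}$, where the
$H^{k}$ are bounded step processes with $\|H^{k}-H\|_{2}\to0$. It exists by
(\ref{doob}), and by Lemma \ref{cont} it equals $I_{t}(H)$ a.s.\ under each
$P$. For $\beta\in M_{\omega}^{2}(0,T)$, the integral is obtained by pasting
together those of the processes $\beta\one_{[0,\sigma_{m}]}$. That is, it is
the continuous process $J$ such that
\begin{equation}
J_{t\wedge\sigma_{m}}=\int_{0}^{t}\beta\one_{[0,\sigma_{m}]}\,dB\quad
\text{q.s., for all }t\text{ and }m. \label{paste}
\end{equation}

\begin{proposition}
\label{agree}Let $\beta\in M_{\omega}^{2}(0,T)$. There is a continuous adapted
process $J=\int_{0}^{\cdot}\beta\,dB$ satisfying (\ref{paste}) for every
localizing sequence. Under each $P\in\mathcal{P}$, we have
$\beta\in\Lambda_{P}$ and $J=I(\beta)$ a.s. Moreover, there are bounded step
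processes $\beta^{k}$ with
\begin{equation}
|\beta^{k}-\beta|_{2}\to0\quad\text{and}\quad|I(\beta^{k})-J|_{\infty}\to0
\quad\text{q.s.} \label{approx}
\end{equation}
\end{proposition}

\begin{proof}
Choose $\beta^{k}$ so that $D^{k}=\beta^{k}-\beta\one_{[0,\sigma_{k}]}$
satisfies $\|D^{k}\|_{2}\leq2^{-k}$. Under any $P$, the sum
$\sum_{k}(|D^{k}|_{2}^{2}+|I(D^{k})|_{\infty}^{2})$ is integrable by
(\ref{doob}), so its terms tend to $0$ a.s. Since
$|\beta\one_{(\sigma_{k},T]}|_{2}\to0$, we get $|\beta^{k}-\beta|_{2}\to0$
a.s., and $\beta\in\Lambda_{P}$. By Lemma \ref{rules}(b),
\[
I(\beta^{k})=I(D^{k})+I_{\cdot\wedge\sigma_{k}}(\beta)\to I(\beta)
\quad\text{uniformly, a.s.}
\]
The finite sums $I(\beta^{k})$ do not depend on $P$, so they converge uniformly
outside a polar set. Let $J$ be their limit, and $J=0$ on that set. Then
$J=I(\beta)$ under each $P$, and (\ref{paste}) follows from Lemma
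\ref{rules}(b).
\end{proof}

From now on $X$ is the $\mathbb{R}^{n}$-valued process
\begin{equation}
X_{t}=X_{0}+A_{t}+\int_{0}^{t}\beta_{s}\,dB_{s},\qquad
A_{t}=\int_{0}^{t}\alpha_{s}\,ds+\int_{0}^{t}\eta_{s}\,d\QV_{s}, \label{X}
\end{equation}
where $X_{0}\in\mathbb{R}^{n}$, $\alpha^{i},\eta^{i}\in M_{\omega}^{1}(0,T)$
and $\beta^{i}\in M_{\omega}^{2}(0,T)$. By (G3), $A$ has absolutely continuous
paths. The next statement, proved in the appendix, shows that the integrands in
It\^{o}'s formula lie in the same spaces as the coefficients.

\begin{proposition}
\label{member}If $f\in C([0,T]\times\mathbb{R}^{n})$ and
$\gamma\in M_{\omega}^{p}(0,T)$, then $f(\cdot,X)\gamma\in M_{\omega}^{p}(0,T)$.
Each $M_{\omega}^{p}(0,T)$ is a linear space, and the product of two elements
of $M_{\omega}^{2}(0,T)$ is in $M_{\omega}^{1}(0,T)$.
\end{proposition}

\section{It\^{o}'s formula}

In the next two lemmas $P\in\mathcal{P}$ is fixed, and $\int_{r}^{t}H\,dB$
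stands for $I_{T}(\one_{[r,t)}H)$. We write $\partial_{i}=\partial_{x_{i}}$ and
$\partial_{ij}=\partial_{x_{i}x_{j}}^{2}$, and sum over repeated indices $i,j$.
For $\lambda>0$ put
\[
W_{t}=\lambda\int_{0}^{t}e^{-\lambda(t-s)}B_{s}\,ds
=\int_{0}^{\infty}e^{-u}B_{(t-u/\lambda)^{+}}\,du,\qquad R=B-W.
\]
The first expression shows that $W$ is adapted and of class $C^{1}$, with
$dW=\lambda R\,dt$. The second shows that $|R|_{\infty}\to0$ on every path as
$\lambda\to\infty$.

\begin{lemma}
\label{bracket}Along some sequence $\lambda\to\infty$, $P$-a.s., the positive
measures $R\,dW=\lambda R^{2}dt$ converge weakly to $\frac12d\QV$ on every
interval $[r,t]\subset[0,T]$.
\end{lemma}

\begin{proof}
By Lemma \ref{rules}(c),
\[
2\int_{0}^{t}R\,dW=2\int_{0}^{t}B\,dW-W_{t}^{2}
=2B_{t}W_{t}-W_{t}^{2}-2I_{t}(W).
\]
By Lemma \ref{cont} the right side tends to $B_{t}^{2}-2I_{t}(B)=\QV_{t}$
uniformly in $t$, in probability, and hence a.s.\ along a sequence. For
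positive measures, convergence of the distribution functions implies weak
convergence.
\end{proof}

\begin{lemma}
\label{step}Suppose that the $\beta^{i}$ are bounded step processes, that
$\varphi\in C^{1,2}$, and that the derivatives $\partial_{t}\partial_{i}\varphi$
exist and are continuous. Then for $0\leq r\leq t\leq T$, $P$-a.s.,
\begin{equation}
\begin{split}
[\varphi(s,X_{s})]_{r}^{t}
&=\int_{r}^{t}(\partial_{t}\varphi\,ds+\partial_{i}\varphi\,dA^{i})
+\int_{r}^{t}\partial_{i}\varphi\,\beta^{i}\,dB\\
&\quad+\frac12\int_{r}^{t}\partial_{ij}\varphi\,\beta^{i}\beta^{j}\,d\QV,
\end{split}\label{ito}
\end{equation}
where the derivatives are evaluated at $(s,X_{s})$.
\end{lemma}

\begin{proof}
Both sides are additive in the interval, so we may assume that $\beta=\xi$ on
$[r,t)$, with $\xi$ an $\mathcal{F}_{r}$-measurable vector. On $[r,t]$ put
\[
Y=X-\xi R,\qquad g_{s}=\xi^{i}\partial_{i}\varphi(s,Y_{s}).
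\]
Then $Y$ is adapted and absolutely continuous, with $dY=dA+\xi\,dW$. The
functions $\varphi$ and $\partial_{i}\varphi$ are $C^{1}$ in $(t,x)$. With
derivatives now evaluated at $(s,Y_{s})$, the ordinary chain rule gives
\[
d\varphi(s,Y_{s})=\partial_{t}\varphi\,ds+\partial_{i}\varphi\,dA^{i}+g\,dW,
\qquad dg=\partial_{ij}\varphi\,\xi^{i}\xi^{j}\,dW+dV,
\]
where
$dV=\xi^{i}(\partial_{t}\partial_{i}\varphi\,ds+\partial_{ij}\varphi\,dA^{j})$.
Subtracting Lemma \ref{rules}(c) from the ordinary integration by parts formula
for $g$ and $W$, we get
\[
\int_{r}^{t}g\,dW=\int_{r}^{t}g\,dB-[gR]_{r}^{t}+\int_{r}^{t}R\,dg.
\]
Together these give the exact identity
\begin{align*}
[\varphi(s,Y_{s})+g_{s}R_{s}]_{r}^{t}
&=\int_{r}^{t}(\partial_{t}\varphi\,ds+\partial_{i}\varphi\,dA^{i})
+\int_{r}^{t}g\,dB\\
&\quad+\int_{r}^{t}\partial_{ij}\varphi\,\xi^{i}\xi^{j}\,R\,dW+\int_{r}^{t}R\,dV.
\end{align*}

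Let $\lambda\to\infty$ along the sequence of Lemma \ref{bracket}. On each path
$Y\to X$ uniformly, so $\varphi$ and its derivatives at $(s,Y_{s})$ converge
uniformly to their values at $(s,X_{s})$. In particular $g$ and the total
variation of $V$ stay bounded, so $gR$ and $\int R\,dV$ tend to $0$. The other
three integrals tend to the three integrals in (\ref{ito}). The first converges
pathwise, and the second in probability by Lemma \ref{cont}. The third
converges a.s., since its continuous integrand converges uniformly and the
positive measures $R\,dW$ converge weakly.
\end{proof}

\begin{theorem}[Li and Peng]
\label{main}Let $\varphi\in C^{1,2}([0,\infty)\times\mathbb{R}^{n})$, and let
$X$ be given by (\ref{X}), with $\alpha^{i},\eta^{i}\in M_{\omega}^{1}(0,T)$
and $\beta^{i}\in M_{\omega}^{2}(0,T)$. Then, quasi-surely, for all
$t\in[0,T]$,
\begin{align*}
\varphi(t,X_{t})-\varphi(0,X_{0})
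&=\int_{0}^{t}\partial_{i}\varphi(s,X_{s})\beta_{s}^{i}\,dB_{s}\\
&\quad+\int_{0}^{t}\big[\partial_{t}\varphi(s,X_{s})
+\partial_{i}\varphi(s,X_{s})\alpha_{s}^{i}\big]\,ds\\
&\quad+\int_{0}^{t}\big[\partial_{i}\varphi(s,X_{s})\eta_{s}^{i}
+\tfrac12\partial_{ij}\varphi(s,X_{s})\beta_{s}^{i}\beta_{s}^{j}\big]\,d\QV_{s}.
\end{align*}
The first integrand is in $M_{\omega}^{2}(0,T)$ and the other two are in
$M_{\omega}^{1}(0,T)$.
\end{theorem}

\begin{proof}
The last assertion follows from Proposition \ref{member}. Both sides are
therefore continuous processes which do not depend on $P$. By Proposition
\ref{agree}, it suffices to prove (\ref{ito}) with $r=0$, for fixed $t$ and
fixed $P$.

Take $\beta^{k}$ as in (\ref{approx}), component by component, and put
\[
X^{k}=X_{0}+A+I(\beta^{k}),\qquad
\varphi_{k}(s,x)=k\int_{s}^{s+1/k}\varphi(u,x)\,du.
\]
The derivative
$\partial_{t}\partial_{i}\varphi_{k}(s,x)
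=k[\partial_{i}\varphi(s+1/k,x)-\partial_{i}\varphi(s,x)]$
is continuous, so (\ref{ito}) holds for $\varphi_{k}$ and $X^{k}$.

Almost surely $X^{k}\to X$ uniformly and $\beta^{k}\to\beta$ in $L^{2}[0,T]$.
The functions $\varphi_{k}$, $\partial_{t}\varphi_{k}$,
$\partial_{i}\varphi_{k}$, $\partial_{ij}\varphi_{k}$ are time averages of
$\varphi$, $\partial_{t}\varphi$, $\partial_{i}\varphi$,
$\partial_{ij}\varphi$, and tend to them uniformly on compact sets. So their
values at $(s,X_{s}^{k})$ converge uniformly in $s$. This gives the convergence
of the left side of (\ref{ito}) and of the first integral. The second integrand
converges a.s.\ in $L^{2}[0,T]$, and Lemma \ref{cont} applies. The third
converges a.s.\ in $L^{1}[0,T]$, and $d\QV\leq\bar\sigma^{2}ds$. Hence
(\ref{ito}) holds for $\varphi$ and $X$.
\end{proof}

\begin{example}
Taking $X=B$, we obtain (\ref{basic}) for every $\varphi\in C^{2}(\mathbb{R})$.
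This case is already contained in Lemma \ref{step}, whose exact identity
reduces to (\ref{idea}).
\end{example}

\section{Appendix: Proof of Proposition \ref{member}}

Choose localizing sequences for $\gamma$ and for the components of
$\alpha,\eta,\beta$. Let $\tau_{m}$ be the minimum of their $m$-th terms and of
$\inf\{t:|X_{t}|\geq m\}$. Since $X$ is continuous and adapted, the $\tau_{m}$
are stopping times and $\tau_{m}\uparrow T$ q.s. Fix $m$ and a stopping time
$\tau\leq\tau_{m}$. We claim that
\begin{equation}
f(\cdot,X)\gamma\one_{[0,\tau]}\in M_{\ast}^{p}(0,T). \label{claim}
\end{equation}

Let $\bar\gamma,\bar\alpha,\bar\eta,\bar\beta$ be obtained by cutting off each
component at its own $m$-th localizing time. Let $\bar X$ be the corresponding
process (\ref{X}); it equals $X$ on $[0,\tau]$. For $\delta=T/N$ write
$t'=\delta\lfloor t/\delta\rfloor$. Apply (\ref{doob}) to
$\bar\beta\one_{[t',t)}$, and use the Cauchy--Schwarz inequality and Fubini's
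theorem under each $P$. This gives
\[
\rho(\delta):=\E\Big[\int_{0}^{T}|\bar X_{t}-\bar X_{t'}|\,dt\Big]
\leq\delta\big(\|\bar\alpha\|_{1}+\bar\sigma^{2}\|\bar\eta\|_{1}\big)
+2\bar\sigma\sqrt{T\delta}\,\|\bar\beta\|_{2}.
\]

Put $K=[0,T]\times\{|x|\leq m\}$ and $c=\max_{K}|f|$. The process
$h_{t}=f(t,X_{t})\one_{\{t<\tau\}}$ and the step process
$h_{t}^{\delta}=h_{t'}$ are bounded by $c$. Given $\varepsilon>0$, uniform
continuity provides $L$ such that $|f(y)-f(z)|^{p}\leq\varepsilon+L|y-z|$ on
$K$. The set $\{t:t'<\tau\leq t\}$ has length at most $\delta$, so
\[
\|h-h^{\delta}\|_{p}^{p}\leq\varepsilon T+L(T\delta+\rho(\delta))+c^{p}\delta.
\]
Thus $\|h-h^{\delta}\|_{p}\to0$ as $\delta\to0$. For any bounded step process
$\theta$,
\[
\|h\bar\gamma-h^{\delta}\theta\|_{p}
\leq c\|\bar\gamma-\theta\|_{p}+(\sup|\theta|)\,\|h-h^{\delta}\|_{p}.
\]
Choosing first $\theta$ and then $\delta$, we see that
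$h\bar\gamma\in M_{\ast}^{p}(0,T)$, which is (\ref{claim}). The paths of
$f(\cdot,X)$ are bounded, so
$\int_{0}^{T}|f(t,X_{t})\gamma_{t}|^{p}dt<\infty$ q.s., and the first assertion
follows.

With $f=1$ and all coefficients zero, (\ref{claim}) shows that
$\gamma\one_{[0,\tau]}\in M_{\ast}^{p}(0,T)$ whenever $\tau$ is at most a
localizing time of $\gamma$. Hence the minimum of the localizing sequences of
two processes localizes both. The remaining assertions follow, because
$M_{\ast}^{p}(0,T)$ is linear, products of bounded step processes are bounded
step processes, and $\|HH'\|_{1}\leq\|H\|_{2}\|H'\|_{2}$.\ \rule{0.5em}{0.5em}

\end{document}
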